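\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\Mon}{\mathbb M}
\newcommand{\K}{\mathcal K}

\title{Forbidden cycles and independence in $\NSOP_4$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
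\maketitle

\begin{abstract}
Simple theories and $\NSOP_1$ theories are characterised by the symmetry of an independence relation. Mutchnik proposed relations which should play the same role higher in Shelah's hierarchy. He proved that symmetry of Conant-independence implies $\NSOP_4$ and that symmetry or transitivity of $n$-$\eth$-independence implies $\NSOP_{2^{n+1}+1}$, and he asked whether the converses hold.

We show that all the converses fail. There is an $\omega$-categorical $\NSOP_4$ theory in which Conant-independence is not symmetric. There is also a single $\NSOP_4$ theory in which $n$-$\eth$-independence is neither symmetric, nor left transitive, nor right transitive for any $n\geq1$. Both theories come from classes of graphs with forbidden cycles.

\medskip\noindent
Keywords: forbidden cycle, completion, model companion, $\NSOP_4$, Conant-independence, $n$-$\eth$-independence
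\end{abstract}

\section{Introduction}

In 1996 Shelah~\cite{She} introduced the classes $\NSOP_n$, $n\geq3$, which lie between simple theories and theories without the strict order property. Kim~\cite{Kim} proved that a theory is simple if and only if forking is symmetric. Kaplan and Ramsey~\cite{KR} proved that a theory is $\NSOP_1$ if and only if Kim-independence is symmetric, and later~\cite{KR2} that in this case it is also transitive.

The higher levels contain many familiar structures. Conant showed that free amalgamation theories are $\NSOP_4$~\cite{ConFree} and located generalised Urysohn spaces in the hierarchy~\cite{ConMet}.

Mutchnik~\cite{MutNSOP2,MutConant}, building on the strong Kim-dividing of Kaplan, Ramsey and Shelah~\cite{KRS}, defined \emph{Conant-independence}. He showed that it is symmetric in many $\NSOP_4$ theories and that its symmetry always implies $\NSOP_4$. He asked whether it is symmetric in every $\NSOP_4$ theory~\cite{MutConant}. A positive answer would be the $\NSOP_4$ analogue of the theorems of Kim and of Kaplan and Ramsey.

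In~\cite{MutEth} he iterated the definition and obtained the relations of \emph{$n$-$\eth$-independence}. He proved that symmetry or transitivity of the $n$-th relation implies $\NSOP_{2^{n+1}+1}$ and that both properties hold in the classical examples of $\NSOP_{2^{n+1}+1}$ theories. He left open whether either property is equivalent to $\NSOP_{2^{n+1}+1}$.

We know of no earlier answer to these questions, and in this paper we answer them negatively. Our use of forbidden cycles resembles Kone\v cn\'y's work on semigroup-valued metric spaces~\cite{Kon}, which builds on that of Hubi\v cka and Ne\v set\v ril~\cite{HN}. There a class is described by forbidden cycles, and a partial structure can be completed exactly when it contains none of them. A statement about amalgamation thereby turns into a closure property of the family of cycles. Our proof of $\NSOP_4$ has a similar form.

\subsection{Our results}

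A complete theory has $\mathrm{SOP}_n$, where $n\geq3$, if there are a formula $\varphi(x,y)$ and tuples $(a_i)_{i<\omega}$ such that $\varphi(a_i,a_j)$ holds for all $i<j$, while $\varphi(x_0,x_1)\wedge\dots\wedge\varphi(x_{n-1},x_0)$ is inconsistent. Otherwise it is $\NSOP_n$. Every $\NSOP_n$ theory is $\NSOP_{n+1}$~\cite{She}.

\begin{definition}[Mutchnik~\cite{MutConant,MutEth}]\label{def:ind}
Let $M$ be a model and let $\mathcal S$ be a class of $M$-indiscernible sequences. A formula $\varphi(x,b)$ \emph{$\mathcal S$-divides} if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for \textbf{every} $(b_i)_{i<\omega}\in\mathcal S$ with $b_0=b$. It \emph{$\mathcal S$-forks} if it implies a finite disjunction of $\mathcal S$-dividing formulas. We say that $a$ is \emph{$\mathcal S$-independent} from $b$ over $M$ if no formula of $\tp(a/Mb)$ $\mathcal S$-forks.
\begin{enumerate}
\item \emph{Conant-independence} is obtained when $\mathcal S$ consists of the Morley sequences over $M$ of global $M$-invariant types. Its \emph{coheir variant}, used in~\cite{MutNSOP2}, only allows types finitely satisfiable in $M$.
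\item Write $a\ind^0_Mb$ if $\tp(a/Mb)$ does not fork over $M$. An $M$-indiscernible sequence $(b_i)_{i<\omega}$ is \emph{$n$-Morley} if $b_i\ind^n_Mb_{<i}$ for all $i$. The relation $\ind^{n+1}$ is obtained when $\mathcal S$ consists of the $n$-Morley sequences, and in this case we speak of \emph{$(n+1)$-dividing} and \emph{$(n+1)$-forking}. The relation $\ind^n$ is called \emph{$n$-$\eth$-independence}.
\end{enumerate}
\end{definition}

A relation $\ind$ is \emph{symmetric} if $a\ind_Mb$ always implies $b\ind_Ma$. It is \emph{right transitive} if, for models $M\prec M'\prec M''$, the conditions $a\ind_MM'$ and $a\ind_{M'}M''$ imply $a\ind_MM''$. It is \emph{left transitive} if $M'\ind_Ma$ and $M''\ind_{M'}a$ imply $M''\ind_Ma$.

\begin{theorem}\label{thm:conant}
There is an $\omega$-categorical $\NSOP_4$ theory $T_1$ in a finite language in which Conant-independence, its coheir variant and $\ind^1$ all fail to be symmetric.
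\end{theorem}

\begin{theorem}\label{thm:eth}
There is a countable $\NSOP_4$ theory $T_\infty$ in which, for every $n\geq1$,
\begin{enumerate}
\item $\ind^n$ is not symmetric;
\item $\ind^n$ is not right transitive;
\item $\ind^n$ is not left transitive; and
\item $\ind^n$ differs from $\ind^{n+1}$.
\end{enumerate}
\end{theorem}

To answer the question of~\cite{MutEth} it would suffice to find an $\NSOP_{2^{n+1}+1}$ example for each $n$ separately. Theorem~\ref{thm:eth} also rules out any repair by a change of indices: for no $m\geq4$ and $n\geq1$ does $\NSOP_m$ imply that $\ind^n$ is symmetric or transitive. Table~\ref{tab} summarises the situation.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Property} & \textbf{Known to imply} & \textbf{Fails in}\\
\midrule
Conant-independence is symmetric & $\NSOP_4$ \cite{MutConant} & $T_1$ and $T_\infty$\\
$\ind^n$ is symmetric & $\NSOP_{2^{n+1}+1}$ \cite{MutEth} & $T_\infty$\\
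$\ind^n$ is left or right transitive & $\NSOP_{2^{n+1}+1}$ \cite{MutEth} & $T_\infty$\\
\bottomrule
\end{tabular}
\caption{The known implications ($n\geq1$) and our $\NSOP_4$ counterexamples to their converses}\label{tab}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects general facts about the relations $\ind^n$. In Section~\ref{sec:cycles} we introduce our classes and prove that they have $\NSOP_4$ model companions. Theorem~\ref{thm:conant} is proved in Section~\ref{sec:conant} and Theorem~\ref{thm:eth} in Section~\ref{sec:ladder}. Section~\ref{sec:concl} lists open problems.

\subsection{Outline of the methods}

To prove $\NSOP_4$ one takes two consecutive members of an indiscernible sequence, glues four copies of this pair into a ring, and completes the result to a model. The only possible obstacle is a forbidden cycle which runs around the ring. We choose the cycles so that such an obstacle, once unwound along the original sequence, produces a forbidden cycle there. Unwinding also underlies Mutchnik's helix maps~\cite{MutReal}.

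Our cycles say that under some condition two vertices have only one common neighbour of a given sort. They are conditional versions of the axiom that two points lie on at most one line; see Conant and Kruckman~\cite{CK} for the unconditional case. The condition refers to \emph{parents}, which are vertices naming equivalence classes through a unary function, like the ball vertices of~\cite{Kon}.

For Theorem~\ref{thm:eth} we use sorts $X_0,X_1,\dots$, with each vertex of $X_{k+1}$ having its parent in $X_{k-1}$. A sequence in $X_k$ with a common neighbour $x\in X_{k+1}$ defines the parent of $x$. So if an edge between $X_k$ and $X_{k+1}$ is independent at level $n$, then an edge between $X_{k-1}$ and $X_k$ is independent at level $n-1$. This allows us to compute exactly the first level at which an edge can be independent. The answer depends on which end of the edge is written on the left.

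\section{Preliminaries and background}\label{sec:prelim}

We work in a monster model $\Mon$ of a countable complete many-sorted theory; see~\cite{TZ} for the standard notions. Models are small, tuples may be infinite, and formulas may contain parameters from the base model $M$. We write $a\ind^u_Mb$ if $\tp(a/Mb)$ is finitely satisfiable in $M$.

A relation $\ind$ has \emph{right extension} if for $a\ind_Mb$ and any $c$ there is $a'\equiv_{Mb}a$ with $a'\ind_Mbc$. It has \emph{left extension} if for $a\ind_Mb$ and any $c$ there is $c'\equiv_{Ma}c$ with $ac'\ind_Mb$.

We use three standard facts.
\begin{enumerate}
\item[(S1)] The relation $\ind^u$ implies $\ind^0$ and has both extension properties. An $M$-indiscernible sequence with $b_i\ind^u_Mb_{<i}$ for all $i$ is a Morley sequence of a global type finitely satisfiable in $M$. Such types are $M$-invariant, and Morley sequences of $M$-invariant types are $0$-Morley.
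\item[(S2)] If $(b_i)$ is $0$-Morley, then $b_2b_3\ind^0_Mb_0b_1$.
\item[(S3)] From a sufficiently long sequence one can \emph{extract}, over any small set $C$, a $C$-indiscernible sequence whose finite subsequences have types over $C$ realised by increasing subsequences of the original one.
\end{enumerate}

Put $\ind^{[0]}=\ind^u$ and $\ind^{[n]}=\ind^n$ for $n\geq1$. An $M$-indiscernible sequence is \emph{strongly $n$-Morley} if $b_i\ind^{[n]}_Mb_{<i}$ for all $i$. The word ``strongly'' thus matters only for $n=0$.

The arguments in the rest of this section are known, see~\cite{MutNSOP2,MutEth} and, for Lemma~\ref{lem:chain},~\cite{KRS}. We include them in the form which we need.

\begin{observation}\label{obs:basic}
Let $n\geq0$.
\begin{enumerate}
\item The relation $\ind^n$ is invariant and monotone, and it has finite character and right extension. A partial type which implies no $n$-forking formula extends to a global type containing none.
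\item If $a\ind^n_Mb$, then $a\ind^{n+1}_Mb$.
\item If $a\ind^n_Mb$ and $c\in\dcl(b)$, then $a\ind^n_Mc$. If also $c\in\dcl(a)$, then $c\in M$.
\end{enumerate}
\end{observation}
\begin{proof}
1. The $n$-forking formulas form an $M$-invariant ideal.

2. Every tuple starts a $0$-Morley sequence, so $1$-dividing implies dividing. If $\ind^{n-1}$ implies $\ind^n$, then $(n+1)$-dividing implies $n$-dividing.

3. The first claim follows from right extension. For the second, let $c=f(a)\notin M$ with $f$ definable. The formula $f(x)=c$ is inconsistent along every non-constant indiscernible sequence starting with $c$. So it divides, and by induction on $n$ it $n$-divides for all $n\geq1$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $(b_i)$ is strongly $n$-Morley and $c$ is a tuple, then there are $c_i$ such that $(b_ic_i)$ is strongly $n$-Morley and $b_0c_0\equiv_Mb_0c$.
\end{lemma}
\begin{proof}
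First we show that $\ind^n$ has left extension for $n\geq1$. If this fails for $a\ind^n_Mb$ and some tuple $e$, then there are $\varphi(x,b)\in\tp(a/Mb)$ and $\theta(x,y)\in\tp(ae/M)$ whose conjunction implies a finite disjunction of $n$-dividing formulas $\psi_j(x,y,d_j)$. We may assume that $\varphi(x,b)$ implies $\exists y\,\theta(x,y)$.

Let $(b^i\bar d^i)$ be any $(n-1)$-Morley sequence starting with $b\bar d$. A common solution of the formulas $\varphi(x,b^i)$, together with a witness for $\theta$, would satisfy $\psi_j(x,y,d^i_j)$ for one $j$ and infinitely many $i$. By indiscernibility this contradicts the choice of $\psi_j$. Hence $\varphi(x,b)$, regarded as a formula with parameters $b\bar d$, $n$-divides. This contradicts $a\ind^n_Mb$.

Now stretch $(b_i)$ to a long indiscernible sequence $(b_\alpha)$. Recursively choose $b'_\alpha$ and $c_\alpha$ such that
\[
b'_{\leq\alpha}\equiv_Mb_{\leq\alpha},\qquad b'_\alpha c_\alpha\equiv_Mb_0c,\qquad b'_\alpha c_\alpha\ind^{[n]}_Mb'_{<\alpha}c_{<\alpha}.
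\]
Finite character and right extension give $b'_\alpha$, and left extension gives $c_\alpha$. Extract an $M$-indiscernible sequence and move its first coordinates to $(b_i)$ by an automorphism over $M$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $(b_i)$ be strongly $n$-Morley and let $\pi(x,y)$ be a partial type over $M$ such that $\bigcup_i\pi(x,b_i)$ is consistent. Then $\pi(x,b_0)$ has a realisation $a$ with $a\ind^{n+1}_Mb_0$. If $n=0$, we can moreover take $a$ to be Conant-independent from $b_0$ over $M$ in both variants.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the class of strongly $n$-Morley sequences. Each kind of dividing in question implies $\mathcal S$-dividing. So it suffices to show that $\pi(x,b_0)$ implies no finite disjunction of $\mathcal S$-dividing formulas $\psi_j(x,d_j)$.

Suppose that it does. Lemma~\ref{lem:lift} gives $(b_i\bar d^i)\in\mathcal S$ with $b_i\bar d^i\equiv_Mb_0\bar d$. A realisation of $\bigcup_i\pi(x,b_i)$ then satisfies $\psi_j(x,d^i_j)$ for one $j$ and infinitely many $i$, a contradiction.
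\end{proof}

\begin{lemma}\label{lem:swap}
If $a\ind^{[n]}_Mb$, then $b\ind^{n+1}_Ma$.
\end{lemma}
\begin{proof}
By right extension there is a long sequence of tuples $a_\alpha\equiv_{Mb}a$ with $a_\alpha\ind^{[n]}_Mba_{<\alpha}$. Extract an $Mb$-indiscernible sequence and apply Lemma~\ref{lem:witness} to $\tp(ba/M)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $(M_\alpha)_{\alpha<\omega_1}$ be a continuous chain of countable models, let $b_\alpha\in M_{\alpha+1}$, and let $c$ be an element of $\Mon$. Then there are $\delta<\omega_1$ and a model $M''\supseteq M_\delta c$ such that $b_\delta\ind^n_{M_\delta}M''$ and $M''\ind^n_{M_\delta}b_\delta$ for all $n\geq1$.
\end{lemma}
\begin{proof}
There are only countably many formulas over each $M_\alpha c$. So for some limit $\delta$, every formula over $M_\delta c$ with a solution in $\bigcup_\alpha M_\alpha$ has one in $M_\delta$. Then $b_\delta\ind^u_{M_\delta}c$, and right extension gives a model $M''\supseteq M_\delta c$ with $b_\delta\ind^u_{M_\delta}M''$. Apply Lemma~\ref{lem:swap} and Observation~\ref{obs:basic}(2).
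\end{proof}

\section{Forbidden cycles and completions}\label{sec:cycles}

\begin{definition}[Scheme]
A \emph{scheme} consists of the following data:
\begin{enumerate}
\item countably many sorts;
\item for some pairs of distinct sorts, a symmetric \emph{adjacency} relation $\sim$ between them;
\item on some sorts, a \emph{parent} function $p$ to another sort, such that from any sort $p$ can be iterated only finitely many times; and
\item a set of \emph{triples} of sorts $(U,V,W)$, each of \emph{kind A} or \emph{kind B}, such that $p$ maps $V$ to $W$ and adjacency is defined between $U$ and each of $V$, $W$. Every sort occurs in only finitely many triples.
\end{enumerate}
\end{definition}

\begin{definition}[Forbidden cycles]\label{def:cycles}
Let $(U,V,W)$ be a triple. A \emph{forbidden cycle} for it consists of vertices $u,u'\in U$, $w\in W$ with $u\sim w\sim u'$, together with
\begin{description}
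\item[kind A:] a vertex $v\in V$ with $u\sim v\sim u'$ and $p(v)\neq w$, where we require $u\neq u'$;
\item[kind B:] distinct $v,v'\in V$ with $u\sim v$, $u'\sim v'$ and $p(v)=p(v')\neq w$, where we allow $u=u'$.
\end{description}
The class $\K$ of the scheme consists of the structures which have no forbidden cycles and which satisfy, for every triple $(U,V,W)$,
\begin{equation}\tag{P}
u\in U,\ v\in V,\ u\sim v\quad\Longrightarrow\quad u\sim p(v).
\end{equation}
\end{definition}

A forbidden cycle has four \emph{corners}: $u,v,u',w$ for kind A and $u,p(v),u',w$ for kind B. Consecutive corners are joined by four \emph{sides}. Each side is a single edge, except that for kind B two sides are the paths $u,v,p(v)$ and $u',v',p(v')$. Note that deleting edges never creates a forbidden cycle.

The \emph{free amalgam} of structures over a common substructure is their union, taken disjointly outside that substructure and with no further edges. It preserves (P). The next theorem is the goal of this section.

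\begin{theorem}\label{thm:scheme}
For every scheme the following hold.
\begin{enumerate}
\item The existentially closed members of $\K$ are the models of a complete and model complete theory $T$.
\item If $N\prec\Mon$ and $N\subseteq G\in\K$ with $G$ small, then $G$ embeds into $\Mon$ over $N$. The embedding is elementary on each model of $T$ contained in $G$.
\item Every free amalgam of members of $\K$ over a model of $T$ belongs to $\K$.
\item $T$ is $\NSOP_4$.
\end{enumerate}
\end{theorem}

We prepare for part 4 with a lemma. Suppose that $\Aut(\mathbb Q,<)$ acts by automorphisms on a structure $D\in\K$. For finite $F\subseteq\mathbb Q$ let $D_F$ be the substructure fixed by the pointwise stabiliser of $F$. The stabilisers of $F$ and $F'$ generate the stabiliser of $F\cap F'$, so $D_F\cap D_{F'}=D_{F\cap F'}$. An increasing bijection $F\to F'$ induces a canonical isomorphism $D_F\to D_{F'}$. We abbreviate $D_{\{r\}}$ and $D_{\{r,s\}}$ to $D_r$ and $D_{rs}$.

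The \emph{ring} of $D$ is obtained from $D_{01}\cup D_{12}\cup D_{23}\cup D_{34}$ by keeping only the edges inside one of these four sets and then identifying $D_4$ with $D_0$. The four sets embed in the ring, and we call their images \emph{pieces}. Thus the ring consists of four copies of $D_{01}$, glued cyclically in the same way.

\begin{lemma}[Unwinding]\label{lem:ring}
The ring of $D$ belongs to $\K$.
\end{lemma}
\begin{proof}
Condition (P) holds because it holds in each piece. Suppose that the ring has a forbidden cycle. Pieces are closed under $p$, so each of its sides lies in a piece. Say that a vertex has \emph{position} $i\in\mathbb Z_4$ if it comes from $D_i\setminus D_\emptyset$.

Assume first that some position is taken by no corner. After a rotation we may assume that this position is $0$. Then each corner has a unique preimage in $D_{01}\cup\dots\cup D_{34}$. Lift each side through a piece containing it. The lifts agree at the corners, and distinct vertices have distinct lifts. We obtain a forbidden cycle in $D$, which is impossible.

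So the four corners take the four positions, and consecutive corners have consecutive positions. For a corner $e$ and $r\in\mathbb Q$ let $e_r$ be the corresponding vertex of $D_r\setminus D_\emptyset$. These vertices are distinct for distinct $r$.

For kind A, after possibly exchanging $u$ and $u'$, the corners $w,u,v$ have positions $i,i+1,i+2$. Hence $w_r\sim u_s\sim v_t$ in $D$ whenever $r<s<t$. So $u_2$ and $u_3$ are both adjacent to $v_4$, $w_0$ and $w_1$. One of $w_0,w_1$ differs from $p(v_4)$, and we get a forbidden cycle in $D$.

For kind B put $e=p(v)$. By symmetry we may assume that $u,e,u'$ have positions $i,i+1,i+2$. For each rational $0<r<1$, copy the two pieces containing the sides at $e$ onto $D_{0r}$ and $D_{r1}$. We see that $u_0$ and $u'_1$ have distinct neighbours with parent $e_r$. By (P), both are adjacent to $e_r$. Two different values of $r$ now give a forbidden cycle in $D$.
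\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
1. We follow Cherlin, Shelah and Shi~\cite{CSS}. The class $\K$ is universal and its finitely generated members are finite. Let $A\subseteq B$ be finite members of $\K$ and let $A\subseteq N\in\K$. A forbidden cycle in the free amalgam of $N$ and $B$ over $A$ has bounded size and meets $B\setminus A$, so it belongs to one of finitely many triples. Hence the statement that this amalgam lies in $\K$ is a first-order condition on $A$ in $N$. Let $T$ consist of the axioms of $\K$ and the sentences saying that whenever this condition holds, $B$ embeds over $A$.

Existentially closed members of $\K$ satisfy $T$. Conversely, let $N\models T$ and $N\subseteq G\in\K$. Take a finite substructure $B\subseteq G$ and put $A=B\cap N$. The free amalgam of $N$ and $B$ over $A$ arises from $N\cup B\subseteq G$ by deleting edges, so it lies in $\K$. Thus $B$ embeds into $N$ over $A$, and $N$ is existentially closed. It follows that $T$ is model complete. It is complete because $\K$ is closed under disjoint unions.

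2. Extend $G$ to a model of $T$ and use model completeness.

3. Models are algebraically closed. So by part 2 the given structures embed into $\Mon$ over the base model with images disjoint outside it. The free amalgam arises from the union of the images by deleting edges.

4. Suppose that $\varphi(a_i,a_j)$ holds for all $i<j<\omega$. Parameters can be absorbed into the tuples, so by part 1 we may assume that $\varphi$ is $\exists z\,\psi(x,y,z)$ with $\psi$ quantifier-free and without parameters. By Ramsey's theorem and compactness we may take the index set to be $\mathbb Q$ and choose witnesses $c_{ij}$ for $i<j$ so that the type of $(a_i,c_{ij})_{i,j\in F}$ depends only on $|F|$.

Then $\Aut(\mathbb Q,<)$ acts on the substructure $D$ generated by all these tuples, with $a_i$ in $D_i$ and $c_{ij}$ in $D_{ij}$. In the ring of $D$, the images of $a_0,a_1,a_2,a_3$ form a $\varphi$-cycle. By Lemma~\ref{lem:ring} the ring extends to a model of $T$, and $\varphi$ is preserved because it is existential.
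\end{proof}

Whenever we build an extension in $\K$ of a model, we use part 2 to regard it as a substructure of $\Mon$.

\subsection{The two theories}

\begin{definition}\label{def:theories}
The theory $T_1$ comes from the scheme with sorts $Q,P,S$ and a single triple $(Q,P,S)$ of kind B. The theory $T_\infty$ comes from the scheme which has in addition sorts $X_k,Y_k$ and triples
\[
(X_{k+1},X_{k+2},X_k)\qquad\text{and}\qquad(X_k,Y_k,X_{k+1})
\]
of kind A, for all $k\geq0$. In both cases the only adjacency relations and parent functions are those required by the triples.
\end{definition}

Both theories are $\NSOP_4$ by Theorem~\ref{thm:scheme}. From now on $M$ is a \textbf{countable} model of the theory under discussion.

\begin{lemma}\label{lem:start}
Let $(U,W)$ be $(Q,S)$ or, in $T_\infty$, $(X_0,X_1)$. There is a strongly $0$-Morley sequence $(u_t)$ in $U$ such that no $u_t$ has a neighbour in $M$, and any two of its members, equal or not, have two common neighbours in $W$. In particular, $u_t\notin M$.
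\end{lemma}
\begin{proof}
Enumerate $M$ as $m_0,m_1,\dots$. We recursively find $d_j\in U\cap M$ adjacent to none of $m_0,\dots,m_j$ such that $d_0,\dots,d_j$ have two common neighbours in $W$.

To do so, extend $M$ by a vertex $d\in U$ and two vertices of $W$, each adjacent exactly to $d_0,\dots,d_{j-1},d$. In a forbidden cycle, a new vertex can occur only if $w$ is new and $u,u'$ are among $d_0,\dots,d_{j-1}$. But then $u,u'$ already have two common neighbours in $W\cap M$, and one of them can replace $w$. So the extension is in $\K$, and $d_j$ exists because $M$ is existentially closed.

Take the limit of the global types of the $d_j$ along a non-principal ultrafilter, and let $(u_t)$ be its Morley sequence over $M$.
\end{proof}

\section{Conant-independence}\label{sec:conant}

We say that $b,b'\in Q$, possibly equal, \emph{split at} $s\in S$ if $b\sim a$ and $b'\sim a'$ for some distinct $a,a'\in P$ with parent $s$. The absence of forbidden cycles means that $s$ is then their only common neighbour in $S$.

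\begin{prop}\label{prop:conant}
In each of $T_1$ and $T_\infty$ there are adjacent $a\in P$ and $b\in Q$ such that, for Conant-independence, for its coheir variant and for $\ind^1$, the vertex $a$ is independent from $b$ over $M$ but $b$ is not independent from $a$.
\end{prop}
\begin{proof}
Let $(b_t)$ be the sequence in $Q$ given by Lemma~\ref{lem:start}, and let $N\supseteq M$ be a model containing it. Take the free amalgam over $M$ of copies $N^\alpha$ of $N$, where $\alpha<(2^{\aleph_0})^+$. Add a vertex $s\in S$ adjacent to all $b^\alpha_t$. For each $\alpha$ add a vertex $a^\alpha\in P$ with parent $s$, adjacent exactly to the $b^\alpha_t$, $t<\omega$.

We check that the result is in $\K$. Only the pairs $b^\alpha_t,b^\beta_r$ are affected. If $\alpha=\beta$, such a pair splits nowhere: it has two common neighbours in $S\cap N^\alpha$, and $a^\alpha$ is the only vertex with parent $s$ adjacent to either member. If $\alpha\neq\beta$, any common neighbour other than $s$ would lie in $M$, and there is none.

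In $\Mon$, infinitely many of the $a^\alpha$ have the same type $q$ over $M$. For such an $\alpha$ apply Lemma~\ref{lem:witness} to the sequence $(b^\alpha_t)$ and the partial type $q(x)\cup\{x\sim y\}$. We get $a\models q$ which is adjacent to $b=b^\alpha_0$ and independent from it in all three senses.

Now consider the formula
\[
\nu(x,a):\qquad p(x)\neq p(a)\ \wedge\ \exists y\,(x\sim y\wedge a\sim y).
\]
If $a'\neq a''$ have the same parent, then $\nu(x,a')\wedge\nu(x,a'')$ is inconsistent. Indeed, the two witnesses would split at this parent and would both be adjacent to $p(x)$. Since $q$ has infinitely many realisations with a common parent, $\nu(x,a)$ divides over $M$.

Let $(a_t)$ be any $0$-Morley sequence starting with $a$. Then $\nu(a_1,a_0)$ fails. Also $p(a_1)\neq p(a_0)$, because $p(a)\notin M$. Hence $a_0$ and $a_1$ have no common neighbour. By (S1), the formula $y\sim a$, which $b$ satisfies, divides in all three senses.
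\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conant}]
It remains to prove that $T_1$ is $\omega$-categorical. Say that $a\in P$ is \emph{close} to $t\in S$ if $t\neq p(a)$ and $a,t$ have a common neighbour. For distinct $s,t\in S$, at most one vertex with parent $s$ is close to $t$.

Given a finite tuple in a model $N$, enlarge it to a substructure $A$ in two steps.
\begin{enumerate}
\item Add all parents, and all vertices of $S$ at which a pair from the tuple splits.
\item For $b\in A\cap Q$ and $s\in A\cap S$, add two neighbours of $b$ with parent $s$, or all of them if there are fewer. For distinct $s,t\in A\cap S$, add the vertex with parent $s$ which is close to $t$, if there is one.
\end{enumerate}
The second step adds only vertices of $P$, and $|A|$ is bounded in terms of the length of the tuple. By the Ryll-Nardzewski theorem it suffices to show that the type of $A$ is determined by its isomorphism type together with the closeness relation.

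Suppose that $A$ arises in this way in two models $N$ and $N'$, with the same closeness relation. By model completeness it is enough to show that their free amalgam over $A$ is in $\K$. Consider a forbidden cycle in it, given by $b\sim a$, $b'\sim a'$ and $b\sim t\sim b'$, where $a\neq a'$ have parent $s\neq t$. Up to symmetry there are three cases.

If $b\in N\setminus A$ and $b'\in N'\setminus A$, then $s,t\in A$. Now $a$ is close to $t$ in $N$ and $a'$ is close to $t$ in $N'$. So both lie in $A$ and both are close to $t$ in $N$, which is impossible.

If $b\in N\setminus A$ and $b'\in N$, then $a,s,t\in N$, so $a'\notin N$. Hence $b',s\in A$, and $b'$ has two neighbours with parent $s$ in $A$. One of them can replace $a'$, giving a forbidden cycle in $N$.

If $b,b'\in A$, then $s\in A$. This follows from step 1 when $a,a'$ lie in the same model, and from $s\in N\cap N'$ otherwise. By step 2 we can replace $a$ and then $a'$ by vertices of $A$, keeping them distinct. The cycle then lies in a model containing $t$, which is again impossible.
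\end{proof}

\section{The hierarchy of $n$-$\eth$-independence}\label{sec:ladder}

In this section we work in $T_\infty$. The neighbours of a vertex of $X_k$ which lie in $X_{k-1}$, $X_{k+1}$ and $Y_k$ are its \emph{lower}, \emph{upper} and \emph{side} neighbours respectively. The sorts $Y_k$ are needed only for left transitivity. The absence of forbidden cycles of kind A amounts to two rules for distinct $u,u'\in X_k$.
\begin{enumerate}
\item[(R1)] If $k\geq1$ and $u,u'$ have a common upper neighbour $x$, then $p(x)$ is their only common lower neighbour.
\item[(R2)] If $u,u'$ have a common side neighbour $y$, then $p(y)$ is their only common upper neighbour.
\end{enumerate}

Call a subset of $X_k$ \emph{linked} if any two distinct members have two common upper neighbours.

\begin{observation}\label{obs:rules}\leavevmode
\begin{enumerate}
\item For $k\geq1$, two vertices of $X_{k+1}$ with distinct parents have at most one common lower neighbour.
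\item Let $I\subseteq X_k$ be a linked subset of a model $N$. If $k\geq1$, let $w\in N$ be a common lower neighbour of $I$. Extend $N$ by a vertex of $X_{k+1}$ adjacent exactly to $I$, with parent $w$ if $k\geq1$. Then the result is in $\K$.
\end{enumerate}
\end{observation}
\begin{proof}
Part 1 follows from (R1). In part 2, two distinct members of $I$ have no common lower neighbour other than $w$ by (R1), and no common side neighbour by (R2). So both rules remain true.
\end{proof}

A \emph{$k$-edge} is an adjacent pair $u\in X_k$, $x\in X_{k+1}$. Its \emph{flag} is the sequence $z_{k+1},\dots,z_0$ given by $z_{k+1}=x$, $z_k=u$ and $z_i=p(z_{i+2})$. By (P), consecutive members of the flag are adjacent. The edge is \emph{external} if $z_0,z_1\notin M$, or equivalently if no member of the flag lies in $M$.

\subsection{Lower bounds}

Dividing concerns single formulas, so we first need one formula which keeps a flag outside $M$.

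\begin{lemma}\label{lem:guard}
Let $k\geq1$ and let $c,d$ be the ends of an external $k$-edge, in either order. There is $\varphi(\xi,d)\in\tp(c/Md)$ with the following property. If $(d_t)$ is $n$-Morley for some $n$, $d_0=d$, and $c'$ satisfies all $\varphi(\xi,d_t)$, then each $\{c',d_t\}$ is an external $k$-edge.
\end{lemma}
\begin{proof}
Let $(z_j)$ be the flag of the edge. For one $i\in\{0,1\}$ we have $z_i=f(c)$, where $f$ is an iterate of $p$, possibly the identity. The vertices $z_{1-i}$ and $z_{i+1}$ are obtained in the same way from $d$. If $z_{i+1}$ has a lower neighbour in $M$, fix one such neighbour $m$ and let $\varphi$ be $\xi\sim d\wedge f(\xi)\neq m$. Otherwise let $\varphi$ be $\xi\sim d$.

Since $d_t\equiv_Md$, we only have to show that $f(c')\notin M$. Suppose otherwise. As $f(c')$ is a lower neighbour of $z_{i+1}$, the vertex $m$ exists, and $m,f(c')$ are two distinct lower neighbours of $z_{i+1}$ in $M$.

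If $i=1$, then (R1) gives $z_0=p(z_2)\in\dcl(M)=M$, a contradiction. If $i=0$, consider the members of sort $X_1$ in the flags of $\{c',d_0\}$ and $\{c',d_1\}$. They are distinct by Observation~\ref{obs:basic}(3). They have a common upper neighbour, because the member of sort $X_2$ in both flags is obtained from $c'$. They are also both adjacent to $m$ and to $f(c')$, contrary to (R1).
\end{proof}

\begin{prop}\label{prop:lower}
Let $k\geq1$ and let $u\in X_k$, $x\in X_{k+1}$ form an external edge.
\begin{enumerate}
\item If $x\ind^n_Mu$, then $n\geq k+1$.
\item If $u\ind^n_Mx$, then $n\geq k+2$.
\end{enumerate}
\end{prop}
\begin{proof}
By Observation~\ref{obs:basic}(2) we may assume that $n\geq1$.

1. We use induction on $k$. The formula from Lemma~\ref{lem:guard} does not $n$-divide. So there are an $(n-1)$-Morley sequence $(u_t)$ and a vertex $x'\in X_{k+1}$ forming an external edge with each $u_t$. The $u_t$ are distinct, so by (R1) the vertex $w=p(x')\notin M$ is definable from any two of them.

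By (S2) and Observation~\ref{obs:basic}(3), the sequence is not $0$-Morley. This gives $n\geq2$ and settles the case $k=1$. If $k\geq2$, then $u_2\ind^{n-1}_Mw$ and $\{w,u_2\}$ is an external $(k-1)$-edge, so $n-1\geq k$.

2. This time we get an $(n-1)$-Morley sequence $(x_t)$ and a vertex $u'\in X_k$ forming an external edge with each $x_t$. The parents of $x_0$ and $x_1$ lie outside $M$, so they are distinct. By Observation~\ref{obs:rules}(1), $u'\in\dcl(x_0x_1)$. Hence $x_2\ind^{n-1}_Mu'$, and part 1 gives $n-1\geq k+1$.
\end{proof}

\subsection{Upper bounds}

We now show that the first bound of Proposition~\ref{prop:lower} is attained.

\begin{definition}[Fan]
A \emph{$k$-fan} consists of a countable model $N\supseteq M$ and a linked, strongly $k$-Morley sequence $(u_t)$ over $M$ in $X_k\setminus N$ such that
\begin{enumerate}
\item if $k=0$, then no $u_t$ has a neighbour in $N$; and
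\item if $k\geq1$, then there is $w\in X_{k-1}\cap N$ which is the only neighbour in $N$ of each $u_t$, and the edges $\{w,u_t\}$ are external.
\end{enumerate}
\end{definition}

For $u\in X_k$ and a model $B\supseteq Mu$, let $\pi_{u,B}(x)$ be the partial type over $B$ which says that
\begin{itemize}
\item $x\in X_{k+1}\setminus B$ and $\{u,x\}$ is an external edge;
\item $u$ is the only neighbour of $x$ in $B$; and
\item $x$ and $x'$ have two common upper neighbours whenever $x'\in B$ is an upper neighbour of $u$ with no lower neighbour in $M$.
\end{itemize}

\begin{prop}\label{prop:upper}
For every $k\geq0$ there is a $k$-fan. Moreover, there are $u\in X_k$ and a global type $q_k$ which contains $\pi_{u,B}$ for all models $B\supseteq Mu$ and contains no formula which $(k+1)$-forks over $M$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:start} gives a $0$-fan with $N=M$. We show that a $k$-fan gives $q_k$ and that $q_k$ gives a $(k+1)$-fan.

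Let $(u_t)$ be the sequence of a $k$-fan, put $u=u_0$, and let $B\supseteq Mu$ be a model. By Observation~\ref{obs:basic}(1) it is enough to show that $\pi_{u,B}$ implies no $(k+1)$-forking formula. Lemma~\ref{lem:lift} gives a strongly $k$-Morley sequence $(u_tB_t)$ of $M$-conjugates of $uB$. By Lemma~\ref{lem:witness} it suffices to realise $\bigcup_t\pi_{u_t,B_t}$. Note that $B_s\cap B_t=M$ for $s\neq t$, by Observation~\ref{obs:basic}(3).

Let $Z_t$ be the set of upper neighbours of $u_t$ in $B_t$ which have no lower neighbour in $M$. We claim that
\begin{equation}\label{eq:private}
\text{no $x'\in Z_t$ is adjacent to $u_s$ for $s\neq t$.}
\end{equation}
Suppose that $x'\sim u_s$. If $k\geq1$, then $p(x')=w$ by (R1), so $B_t$ contains the unique common lower neighbour of $u_s$ and $u_t$. By indiscernibility $w\in B_r$ for infinitely many $r$. Hence $w\in M$, which is false. If $k=0$, we use finite satisfiability in $M$. For $s>t$ it gives a lower neighbour of $x'$ in $M$, and for $s<t$ it gives a neighbour of $u_s$ in $M$. Neither exists, so \eqref{eq:private} holds.

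Take a model containing all $B_t$ and, if $k\geq1$, also $w$. Using Observation~\ref{obs:rules}(2), add $x\in X_{k+1}$ adjacent exactly to the $u_t$. Then, for each $t$ and each $x'\in Z_t$, add two vertices of $X_{k+2}$ with parent $u_t$, adjacent exactly to $x$ and $x'$. Condition (P) holds.

The new vertices of $X_{k+2}$ have no upper or side neighbours, so only the pairs $x,x'$ need checking. They satisfy (R1) by \eqref{eq:private}, and they satisfy (R2) because $x$ has no side neighbours. So the extension is in $\K$, and $x$ realises every $\pi_{u_t,B_t}$. This gives $q_k$.

Now let $N\supseteq Mu$ be a countable model. Build a long chain of models $M_\alpha$ with $M_0=N$, and vertices $x_\alpha\in M_{\alpha+1}$ realising the restriction of $q_k$ to $M_\alpha$. Each $x_\alpha$ is an upper neighbour of $u$ with no other neighbour in $N$. So the set of all $x_\alpha$ is linked. Also $x_\alpha\ind^{k+1}_Mx_{<\alpha}$. An $N$-indiscernible sequence extracted from $(x_\alpha)$ therefore forms a $(k+1)$-fan with $N$.
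\end{proof}

For left transitivity we need a similar statement with the model on the left.

\begin{lemma}\label{lem:left}
For every $k\geq0$ there are $x\in X_{k+1}\setminus M$ and a countable model $M_0\supseteq Mx$ such that for every model $B\supseteq M_0$ there is $u\in X_k\setminus B$ with the following properties:
\begin{enumerate}
\item $\{u,x\}$ is an external edge, and $x$ is the only upper neighbour of $u$ in $B$;
\item $u$ has a common side neighbour with each lower neighbour of $x$ in $B$; and
\item $B\ind^{k+1}_Mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $k$-fan $N,(u_t)$ and a model $N'\supseteq N$ containing all $u_t$. Choose $x\in X_{k+1}\setminus N$ with no neighbours in $N$, and with parent $w$ if $k\geq1$. Such a vertex exists, because adding a vertex without neighbours creates no forbidden cycle. Let $M_0\supseteq Nx$ be a countable model.

Given $B\supseteq M_0$, form the free amalgam of $B$ and $N'$ over $N$. Join $x$ to every $u_t$. For each $t$ and each lower neighbour $u'\in B$ of $x$, add a vertex of $Y_k$ with parent $x$, adjacent exactly to $u_t$ and $u'$. Condition (P) holds. The pairs which are subject to (R1) and (R2) and which gain a common neighbour are of three types.
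\begin{itemize}
\item A pair $u_s,u_t$ is linked, so it causes no violation, as in Observation~\ref{obs:rules}(2).
\item In a pair $u_t,u'$ as above we have $u'\notin N$. Its only common neighbours are $x$, the new vertex of $Y_k$ and, if $k\geq1$, the vertex $w=p(x)$. Both rules hold.
\item In a pair $x,x'$, where $x'\in N'$ is an upper neighbour of some $u_t$, we have $x'\notin N$. A common upper or side neighbour would lie in $N$, where $x$ has no neighbours. Both rules hold.
\end{itemize}

So the structure is in $\K$, and we embed it into $\Mon$ over $B$. The embedding is elementary on $N'$. Hence the image of $(u_t)$ is strongly $k$-Morley, and each of its members lies outside $B$ and satisfies 1 and 2. Together with $\tp(B/M)$, these conditions form a partial type over $M$ in an enumeration of $B$ and in $u$. Apply Lemma~\ref{lem:witness} to it, with the enumeration of $B$ as the free variable, and move the resulting copy of $B$ back by an automorphism over $M$.
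\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Fix $n\geq1$ and put $k=n-1$.

1. For $n=1$ use Proposition~\ref{prop:conant}. For $n\geq2$, Proposition~\ref{prop:upper} gives an external $k$-edge with $x\ind^n_Mu$. By Proposition~\ref{prop:lower}(2), $u\ind^n_Mx$ fails.

\medskip
2. Take $u$ and $q_k$ from Proposition~\ref{prop:upper}. Build a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of countable models containing $Mu$, and vertices $x_\alpha\in M_{\alpha+1}$ realising the restriction of $q_k$ to $M_\alpha$. Then $x_\alpha\ind^n_MM_\alpha$, and the set of all $x_\alpha$ is linked. By Observation~\ref{obs:rules}(2) it has a common upper neighbour $v$ with parent $u$.

Apply Lemma~\ref{lem:chain} with $c=v$ to get $\delta$ and $M''$. If $\ind^n$ were right transitive, we would have $x_\delta\ind^n_MM''$ and hence $x_\delta\ind^n_Mv$. But $\{x_\delta,v\}$ is an external $n$-edge, so this contradicts Proposition~\ref{prop:lower}(2).

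\medskip
3. Take $x$ and $M_0$ from Lemma~\ref{lem:left}. Build a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of countable models and vertices $u_\alpha\in M_{\alpha+1}$, where $u_\alpha$ is given by that lemma for $B=M_\alpha$. Any two $u_\alpha$ have a common side neighbour, so $x$ is their only common upper neighbour. We can therefore add a vertex $y\in Y_k$ with parent $x$ which is adjacent to all $u_\alpha$.

Apply Lemma~\ref{lem:chain} with $c=y$ to get $\delta$ and $M''$, and suppose that $\ind^n$ is left transitive. Then $M''\ind^n_Mu_\delta$, and so $y\ind^n_Mu_\delta$. If $k\geq1$, let $\varphi(\xi,u_\delta)\in\tp(x/Mu_\delta)$ be given by Lemma~\ref{lem:guard}. If $k=0$, let it be $\xi\sim u_\delta$. The formula
\[
\eta\sim u_\delta\ \wedge\ \varphi(p(\eta),u_\delta)
\]
is satisfied by $y$, so it does not $n$-divide. Hence it has a common solution $y'$ along some $k$-Morley sequence $(u'_t)$ starting with $u_\delta$. By (R2), the vertex $x'=p(y')$ is definable from any two $u'_t$.

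If $k\geq1$, then $u'_2\ind^k_Mx'$ and $\{u'_2,x'\}$ is an external $k$-edge, contrary to Proposition~\ref{prop:lower}(2). If $k=0$, then $x'\in M$ by (S2) and Observation~\ref{obs:basic}(3). This is impossible, because $u_\delta$ has no upper neighbour in $M$.

\medskip
4. Proposition~\ref{prop:upper} gives an external $n$-edge with $x\ind^{n+1}_Mu$. By Proposition~\ref{prop:lower}(1), $x\ind^n_Mu$ fails.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have shown that symmetry of Conant-independence is strictly stronger than $\NSOP_4$, and that $\NSOP_4$ forces neither symmetry nor transitivity at any level of the $\eth$-hierarchy. Our examples are $\NSOP_4$ because unwinding a cycle multiplies a vertex which is unique over its two neighbours. This depends on non-trivial algebraic closure, so it is natural to ask about the strong amalgamation setting of~\cite{Kon}.

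\begin{question}
Let $T$ be the theory of the Fra\"\i ss\'e limit of a strong amalgamation class in a finite relational language. If $T$ is $\NSOP_4$, is Conant-independence symmetric?
\end{question}

The theory $T_\infty$ uses new sorts for each level of the hierarchy.

\begin{question}
Is there an $\omega$-categorical $\NSOP_4$ theory in a finite language in which the relations $\ind^n$ are pairwise distinct?
\end{question}

Finally, our results concern the relations proposed so far, and the problem which motivated them remains.

\begin{question}
Is $\NSOP_4$ characterised by the symmetry of $\mathcal S$-independence for some other natural class $\mathcal S$ of sequences?
\end{question}

\end{document}
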